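\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Arithmetic Monodromy and Tube Classes]{Arithmetic Monodromy and Tube Classes for Varieties with Many Hyperplane Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X\subset\PP^N$ be a smooth nondegenerate variety of odd dimension $n\ge3$. Clemens conjectured that the tubes over a single vanishing cycle generate the primitive homology of $X$ up to finite index. We prove this for every $X$ with $N\ge\binom{5n+1}{n}$. In this range the monodromy group of the hyperplane sections is either finite or an explicit arithmetic group, and in the second case every integral primitive class is one tube. The proof finds degenerate singularities near a hyperplane section of high multiplicity.
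\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $X\subset\PP^N$ be a smooth complex projective variety of odd dimension $n\ge3$, not contained in a hyperplane. Let $\mathbb O^{sm}$ be the space of its smooth hyperplane sections, and fix one of them, $Y$. The Lefschetz theorems leave two groups undetermined, the vanishing homology and the primitive homology:
$$H_{van}=\ker\big(H_{n-1}(Y,\Z)\to H_{n-1}(X,\Z)\big),\qquad P=H_n(X,\Z)/\operatorname{im}H_n(Y,\Z).$$
They are linked by monodromy. If a loop $g\in\pi_1(\mathbb O^{sm},Y)$ fixes $\alpha\in H_{van}$, then carrying $\alpha$ around $g$ sweeps out a \emph{tube class} $\tau_g(\alpha)\in P$.

\begin{theorem}[Schnell \cite{Sch}]
If $H_{van}\otimes\Q\neq0$, the tube classes for all pairs $(g,\alpha)$ span $P\otimes\Q$.
\end{theorem}

For fixed $\alpha$, the \emph{tube mapping over $\alpha$} is the homomorphism
$$\{g: g_*\alpha=\alpha\}\to P,\qquad g\mapsto\tau_g(\alpha).$$
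It is the map on fundamental groups induced by Zhao's topological Abel--Jacobi map on one component of the \'etale space of vanishing classes \cite{Zhao,Zh1}. The component of most interest consists of the \emph{primitive vanishing cycles}, the classes of spheres that collapse in a nodal degeneration.

\begin{conjecture}[Clemens, see \cite{Zh2}]\label{conj}
The tube mapping over a primitive vanishing cycle has image of finite index in $P$.
\end{conjecture}

Fu \cite{Fu} treated the analogous question for curves. Zhang proved the conjecture for cubic threefolds \cite{Zh1} and then for hypersurfaces in $\PP^4$ \cite{Zh2}.

The conjecture is tied to the size of the monodromy group $\Gamma\subset O(M)$, where $M=H_{van}/\text{torsion}$. We normalize the sign of the intersection form so that vanishing cycles have square $2$. Deligne \cite[\S4.4]{De1} showed that $\Gamma$ is finite or Zariski dense, which leaves open whether it has finite index. Beauville \cite{Be} computed $\Gamma$ for universal families of hypersurfaces by combining Ebeling's theory of vanishing lattices with one member that has a prescribed singularity. That method applies to sufficiently ample embeddings, but an arbitrary embedding only allows one to prescribe $1$-jets. We show that a lower bound on $N$ alone is enough.

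Let $O^*(M)\subset O(M)$ be the finite index subgroup that acts trivially on $M^\vee/M$ and preserves the orientation of maximal negative definite subspaces.

\begin{theorem}\label{main}
Assume $N\ge\binom{5n+1}{n}$. Then either $\Gamma$ is finite, or all of the following hold.
\begin{enumerate}
\item $\Gamma=O^*(M)$.
\item A class $\delta\in H_{van}$ is a primitive vanishing cycle if and only if $(\delta,\delta)=2$ and $(\delta,H_{van})=\Z$.
\item The tube mapping over any primitive vanishing cycle is onto $P$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{maincor}
Conjecture \ref{conj} holds whenever $N\ge\binom{5n+1}{n}$. In this range the tube mapping over every non-torsion class $\alpha\in H_{van}$ has image of finite index.
\end{corollary}

Our strategy starts from a hyperplane section of high multiplicity at a general point. The differentiation method of Ein--K\"uchle--Lazarsfeld \cite{EKL} (compare \cite{AI}) gives a component $Z$ of its singular locus along which the multiplicity is still high. We then show that the nearby hyperplane sections carry the vanishing cycles of an exceptional unimodal singularity, although none of them need have such a singularity.

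There are two difficulties. The variety $Z$ may be dual defective, and $Z$ may be a divisor, possibly a singular one. In both cases we prove that the construction can fail only if $X$ has a fibration which forces $\Gamma$ to be finite.

\subsection*{Small Embeddings}
We do not settle Conjecture \ref{conj} for $N<\binom{5n+1}{n}$, and we do not expect this bound to be sharp. Removing it altogether seems to need another idea, since the hyperplane sections of a threefold in $\PP^5$ have too few parameters to force a non-simple singularity.

\section{Thimbles and Tube Mapping}
Put $L=\mathcal O_X(1)$, and let $V\subset H^0(X,L)$ be the space of linear forms. If the dual variety $X^*$ is not a hypersurface, then $H_{van}=0$. So we assume that it is a hypersurface.

Let $E=H_n(X,Y;\Z)$. There is an exact sequence
$$0\to P\to E\xrightarrow{\partial}H_{van}\to0,$$
and we pull the form back to $E$. Let $\D\subset E$ be the set of classes of Lefschetz thimbles along all paths, so that $\partial\D$ is the set of primitive vanishing cycles. By Picard--Lefschetz theory \cite{La}, $\D$ generates $E$ and is a single monodromy orbit, and the monodromy group of $E$ is generated by the reflections $s_\Delta(a)=a-(a,\Delta)\Delta$ with $\Delta\in\D$. It acts trivially on $P$. If $\partial a=\alpha$ and $g$ fixes $\alpha$, then $\tau_g(\alpha)=ga-a$, up to a fixed sign.

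\begin{lemma}\label{tubes}
The image $P_0$ of the tube mapping over a primitive vanishing cycle $\delta$ does not depend on $\delta$. The image of the tube mapping over any $\alpha$ contains $(\alpha,\delta)P_0$. If $\Gamma$ is finite, then $P_0$ has finite index in $P$.
\end{lemma}
\begin{proof}
For $\delta=\partial\Delta$ the image is $\{p\in P:\Delta+p\in\D\}$, which is independent of $\Delta$ by transitivity. The second claim follows from $s_{\Delta+p}s_\Delta(a)=a+(a,\Delta)p$. If $\Gamma$ is finite, then $\D$ has finite image in $E/P_0$, so the monodromy acts on $(E/P_0)\otimes\Q$ through a finite group. The coinvariants vanish because $s_\Delta\Delta=-\Delta$. Hence the invariants vanish, and they contain $(P/P_0)\otimes\Q$.
\end{proof}

Let $a,b$ be simple roots of $A_2$, and let $e,f$ and $e',f'$ be standard bases of two hyperbolic planes $U,U'$. Call a set of vectors \emph{rich} if six of them have the Gram matrix of
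\begin{equation}\label{six}
a,\quad b,\quad a+e,\quad a+e',\quad e+f,\quad e'+f'\quad\in A_2\oplus U\oplus U'.
\end{equation}
This is Ebeling's completeness condition. We call $X$ rich if $\D$ is rich.

\begin{theorem}[Ebeling \cite{Eb1}, {\cite[5.3.4, 5.3.5, \S5.5]{Eb2}}]\label{ebeling}
Let $M'$ be an even lattice, possibly degenerate. Let $\D'$ be a rich set of vectors of square $2$ which generates $M'$ and is one orbit of the group generated by its reflections. Then $\D'=\{v:(v,v)=2,\ (v,M')=\Z\}$. If $M'$ is nondegenerate, that group is $O^*(M')$.

Moreover, the vanishing cycles of an exceptional unimodal singularity in an odd number of variables form a rich set.
\end{theorem}

We will use the singularities $E_{12}$, $W_{12}$, $U_{12}$. They are the semi-quasihomogeneous germs with principal parts
\begin{equation}\label{three}
x_1^3+x_2^7,\qquad x_1^4+x_2^5,\qquad x_1^3+x_2^3+x_3^4,
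\end{equation}
plus the squares of the remaining variables.

\begin{proposition}\label{richmain}
If $X$ is rich, then (1), (2) and (3) of Theorem \ref{main} hold.
\end{proposition}
\begin{proof}
Theorem \ref{ebeling} applies to the image $\bar\D$ of $\D$ in $M$ and gives (1).

Join two vectors by an edge when their product is $\pm1$. The vectors \eqref{six} lie in one component of the resulting graph on $\bar\D$, and this component is one orbit of its own reflections. For $v\perp U\oplus U'$, the vector $v+e+(1-\frac12(v,v))f+e'$ has square $2$ and product $1$ with $e'+f'$, so it lies in the component. Thus the component generates $M$, and it equals $\bar\D$ by Theorem \ref{ebeling}. So the graph on $\D$ is connected too.

Choose a finite connected generating subset of $\D$ that is rich, and let $\tilde E\to E$ be the free lattice on it. Theorem \ref{ebeling} applies to the orbit of the basis under its reflections, and this orbit maps into $\D$. Therefore $\D=\{v\in E:(v,v)=2,\ (v,E)=\Z\}$. This gives (2). It also gives $\D+P=\D$, which is (3).
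\end{proof}

\section{Local Pencils}
We need to deform hyperplane sections using holomorphic sections that are not globally defined. Below, a \emph{disc} is a closed Jordan domain with real analytic boundary. A section is \emph{singular} at a point if it vanishes there together with its differential.

\begin{definition}
A \emph{box} $(\Omega,g,s,D)$ consists of a compact domain with corners $\Omega\subset X$, holomorphic sections $g,s$ of $L$ near $\Omega$, and a disc $D\subset\C$, such that
\begin{itemize}
\item[(i)] for $c\in D$, the restriction of $g-cs$ to each boundary face of $\Omega$ is transverse to zero;
\item[(ii)] for $c\in\partial D$, the section $g-cs$ has no singular point in $\Omega$.
\end{itemize}
Boxes for a function $g$ on a domain in $\C^n$ are defined in the same way, with $s=1$.
\end{definition}

These conditions are open. After adding small general linear forms to $g$ and $s$, the hypersurfaces $\Omega\cap\{g=cs\}$, $c\in D$, form a Lefschetz pencil. We call the box \emph{rich} if the vanishing cycles along all paths in $D$ form a rich set in the homology of a smooth member.

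\begin{lemma}\label{box}
\begin{enumerate}
\item Richness is well defined, and constant in continuous families of boxes.
\item Let $\Omega'\subset\Omega$ and $D'\subset D$ give two boxes for the same $g,s$. If the smaller is rich, so is the larger. The converse holds if all singular points of members of the larger lie in $\Omega'$ and over $D'$.
\item A box is rich if a member has a singularity $E_{12}$, $W_{12}$ or $U_{12}$ at a point where $s\neq0$.
\item If there is a rich box with $g,s\in V$, then $X$ is rich.
\end{enumerate}
\end{lemma}
\begin{proof}
Two nearby boxes lie in a finite-dimensional space of sections containing the linear forms. In that space the non-Lefschetz pencils have real codimension at least two. Along a path of Lefschetz pencils the family is topologically trivial, by (i), (ii) and Ehresmann's theorem. This gives (1).

Parallel transport over $D'$ can be chosen to preserve $\Omega'$, which gives (2). Statement (3) follows from (2), applied to a Milnor ball, and from Theorem \ref{ebeling}. For (4), perturb $g,s$ within $V$ to a Lefschetz pencil on all of $X$.
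\end{proof}

We record two consequences. First, a box in $\C^n$ is rich if, in some local coordinates at some point, every monomial of some member has weight at least $1$ for the weights of one of the germs \eqref{three}. Indeed, a small polynomial perturbation then produces that singularity.

Second, call $g$ a \emph{limit function} if it is a uniform limit of functions $(g_i/s_i)\circ\iota_i$, where $g_i,s_i\in V$ and the $\iota_i$ are open embeddings of a domain of $\C^n$ into $X$. If a limit function has a rich box, then $X$ is rich.

Now let $f$ be a section. Fix a Whitney stratification of $\{f=0\}$ in which the singular locus of $f$ is a union of strata, called the \emph{singular strata}. Thom's condition then holds \cite{BMM,Pa}: at a point of a stratum $S$, every limit of $df/|df|$ annihilates $TS$. In the next lemma the interior of $\Omega$ counts as a face.

\begin{lemma}\label{thom}
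Suppose that the faces of $\Omega$ are transverse to the strata. Let $K$ be a compact set of pairs $(x,h)$, where $x\in\Omega$ and $h$ is a holomorphic section near $\Omega$. Let $\Phi_x$ denote the face containing $x$. Assume that, whenever $(x,h)\in K$ and $x$ lies in a singular stratum $S$, the restriction $h|_{S\cap\Phi_x}$ is transverse to zero at $x$. Then for all large $\lambda$ and all $(x,h)$ in a fixed neighborhood of $K$, the restriction $(\lambda f+h)|_{\Phi_x}$ is transverse to zero at $x$.
\end{lemma}
\begin{proof}
Otherwise there are $\lambda_i\to\infty$ and $(x_i,h_i)\to(x,h)\in K$ such that $g_i=\lambda_if+h_i$ has a non-transverse zero at $x_i$. Then $f(x)=0$. Let $S$ be the stratum of $x$, and pass to subsequences as needed.

If $|\lambda_i\,df(x_i)|\to\infty$, then $dg_i/|dg_i|$ tends to a nonzero complex covector that annihilates $T_xS$. It is surjective on $T_x\Phi_x$ by transversality, a contradiction.

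If $\lambda_i\,df(x_i)$ is bounded, then $S$ is singular. \L ojasiewicz's inequality gives $|f|=o(|df|)$, so $\lambda_if(x_i)\to0$ and $h(x)=0$. The limit of $dg_i$ agrees with $dh$ on $T_xS$. So it is surjective on $T_x(S\cap\Phi_x)$, again a contradiction.
\end{proof}

\begin{corollary}\label{curvebox}
Let $(w,y,t)$ be coordinates on $\C\times\C^{n-2}\times\C$, and let $D_0\subset\C$ be a disc. Let $G=t^ke(w,y)+h(w,y)$, with $k\ge7$, be holomorphic near $S=D_0\times\{0\}$. Assume that its singular locus is $\{y=t=0\}$ and is a single Whitney stratum. Let $g_1$ be holomorphic near $S$ and map $S$ onto a disc $D_1$ as a triple branched cover. Then $\lambda G+g_1$ has a rich box for large $\lambda$.
\end{corollary}
\begin{proof}
We may take $D_0$ to be the unit disc. Then $g_1|_S=\rho\circ\beta$, with $\rho$ a Riemann map and $\beta$ a Blaschke product of degree three. Deform $g_1$ linearly to $\rho(\beta(w))$, and then through Blaschke products to $\rho(w^3)$. Choose a disc $D$ in the interior of $D_1$ whose interior contains all critical values on $S$ that occur.

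By the Whitney conditions, the faces of $D_0\times\{|(y,t)|\le r\}$ are transverse to the strata for small $r$. So Lemma \ref{thom} gives a family of boxes. The last one is rich: in $\lambda G+\rho(w^3)-\rho(0)$, give $w,t,y_i$ the weights $\frac13,\frac17,\frac12$.
\end{proof}

\section{Fibrations with Finite Monodromy}
\subsection{Conormal Varieties}
For a projective variety $S$, let $C(S)$ be the closure of the set of pairs $(x,[h])$ such that $x\in S_{reg}$ and $h|_S$ is singular at $x$. Let $\phi:C(S)\to S^*$ be the projection to the dual variety. Write $q$ for the Hessian of $h|_S$ at $x$. The tangent vectors to $C(S)$ at such a pair are the $(v,\dot h)$ with
\begin{equation}\label{tangent}
\dot h(x)=0,\qquad d\dot h|_{T_xS}+q(v,\cdot)=0.
\end{equation}
In particular $\ker d\phi=\ker q$.

Let $B$ be an irreducible subvariety of the dual projective space. For general $h\in B$, let $\Lambda$ be the common zero set of the linear forms in the embedded tangent space of $B$ at $h$. We call $\Lambda$ the \emph{contact space} of $B$ at $h$. Its dimension is $\operatorname{codim}B-1$.

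\begin{lemma}\label{contact}
For general $h\in B$, every $x$ with $(x,h)\in C(S)$ lies in $\Lambda$.
\end{lemma}
\begin{proof}
The identity $\dot h(x)=0$ holds on the smooth locus of every subvariety of $C(S)$. Apply it to the components of $\phi^{-1}(B)$ that dominate $B$.
\end{proof}

For $B=S^*$, biduality says that the fiber $\phi^{-1}(h)$ equals $\Lambda$. Its dimension is the \emph{defect} of $S$. If $S$ is smooth and has positive defect, its hyperplane sections have no vanishing homology.

\subsection{Fibrations}
By a \emph{fibration} we mean a smooth proper morphism $\psi:X^\circ\to T$ with connected fibers, defined on a dense open subset of $X$. We use the following theorem of Campana \cite{Ca}, \cite[IV.4.16]{Ko}. Given finitely many proper families of connected subvarieties of $X$, there is a fibration whose fibers are equivalence classes for the relation of being joined by a chain of members. We call it the \emph{quotient} by these families.

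\begin{proposition}\label{finite}
Let $\psi$ be a fibration with $\dim T\ge1$ and general fiber $Q$. Suppose that $Q$ has defect at least $\dim T-1$, and that its hyperplane sections have no rational vanishing homology. Then $\Gamma$ is finite.
\end{proposition}
\begin{proof}
We use rational coefficients. The variety $\{(t,h):h\in\psi^{-1}(t)^*\}$ is irreducible of dimension at most $N$. So for general $Y$, the map $Y\cap X^\circ\to T$ has finitely many critical fibers $Y_1,\dots,Y_r$, and monodromy permutes them transitively. Let $K_i$ be the image of $H_{n-1}(Y_i)$ in $H_{n-1}(Y)$. These subspaces are mutually orthogonal.

Take $Y$ close to a general nodal section. Its vanishing cycle $\delta$ then lies over a ball $\mathbb B\subset T$. By the hypothesis and the Lefschetz theorems, the homology of a smooth fiber $Y_t$ injects into that of $\psi^{-1}(t)\simeq\psi^{-1}(\mathbb B)$. Up to homotopy, $Y\cap\psi^{-1}(\mathbb B)$ is obtained by gluing neighborhoods of its critical fibers along $Y_t$. By Mayer--Vietoris its homology is therefore spanned by that of the fibers. Since $\delta^2\neq0$, we get $r\ge1$ and $\delta\in\sum K_i$.

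In fact $r\ge2$. Let $I$ be the closure of the set of pairs $(x,h)$ with $h$ singular at $x$ on the fiber of $\psi$ through $x$. If $r=1$, the general fiber of $I\to\PP(V)$ is one linear space. The map is flat over the general point of the hypersurface $X^*$, so it is smooth there. But if $h$ is tangent to $X$ at $x\in X^\circ$, all tangent vectors to $I$ at $(x,h)$ satisfy $\dot h(x)=0$. This is a contradiction.

Suppose that $\Gamma$ is infinite. By Deligne's theorem, $M\otimes\Q$ is irreducible and nontrivial under every subgroup of finite index. It has a complement in $H_{n-1}(Y)$ on which the monodromy is trivial, and some $K_i$ is not contained in that complement. Since a subgroup of finite index preserves $K_i$, this forces $K_i\supset M\otimes\Q$. By transitivity the same holds for every $i$, which contradicts $K_1\perp K_2$.
\end{proof}

\section{Hyperplane Sections of High Multiplicity}
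From now on assume $N\ge\binom{5n+1}{n}$.

\subsection{A Stable Base Locus}
Let $V_j(x)\subset V$ be the space of sections vanishing to order at least $j$ at $x$. Our assumption gives $V_{4n+2}(x)\ne0$. Over a dense open set $X'\subset X$ the $V_j(x)$ form vector bundles. Let $\mathcal B_j\subset X'\times X$ be the set of $(x,y)$ such that all of $V_j(x)$ vanishes at $y$. Put
$$\mu(n)=4,\qquad\mu(b)=5\ \text{ for }2\le b<n,\qquad\mu(1)=7.$$

\begin{lemma}\label{gap}
For some $j$ there is a component $W$ of $\mathcal B_j$, containing the diagonal and of codimension $b\ge1$, such that every $f\in V_j(x)$ has multiplicity at least $\mu(b)$ along the fiber $W_x$.
\end{lemma}
\begin{proof}
Choose components $W_i$ of $\mathcal B_i$ with $W_1\subset W_2\subset\cdots$, where $W_1$ is the diagonal. Suppose $W_i=W_j=W$ with $i<j$. Let $f_x$ be a local section of the bundle $V_j$. Its derivatives in $x$ of order at most $j-i$ lie in $V_i(x)$, so they vanish on $W$. As $W$ dominates the second factor, the $x$-directions span its normal space at a general point. Hence $f_x(y)$ has multiplicity at least $j-i+1$ along $W$. This is the argument of \cite[Proposition 2.3]{EKL}.

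Start at $i=1$, and repeatedly replace $i$ by $i+\mu(\operatorname{codim}W_i)-1$. At each step either $W_i$ stays the same and we are done, or its codimension drops. Since $V_{4n+2}(x)\neq0$, the process ends by the index $1+3+4(n-2)+6=4n+2$.
\end{proof}

Let $(x,z)\in W$ be general, let $Z$ be the component of $W_x$ through $z$, and let $d$ be its defect. Then $z$ is a general point of $X$, and $Z$ has codimension $b$. Take a general $f\in V_j(x)$. By Bertini's theorem, $Z$ is a component of the singular locus of $f$.

The next lemma uses Ein's self-duality of the normal bundle of a contact space \cite{Ein}. For smooth $Z$, compare \cite{BFS}.

\begin{lemma}\label{lines}
Suppose $d>0$, and let $\psi:X^\circ\to T$ be the quotient by the covering families of lines. Then $Z\cap X^\circ$ is a union of fibers, and the general fiber $Q$ has defect at least $d+\dim T-b$.
\end{lemma}
\begin{proof}
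The sections in $V_j(x)$ are singular at $z$, so they vanish on every line $\ell\subset X$ through $z$. As $W$ is the only component of $\mathcal B_j$ through $(x,z)$, we get $\{x\}\times\ell\subset W$. So the rational map $\chi:z\mapsto\overline{\{x:(x,z)\in W\}}$ is constant on a general line of each covering family. Such a line is free, and so it misses the indeterminacy locus. Hence the divisors defining $\chi$ have degree zero on all lines of these families, and they contain every chain that they meet. Thus $\chi$ is constant on the general fiber of $\psi$. This proves the first claim.

Let $Q$ be the fiber through $z$, and put $r=\dim\psi(Z\cap X^\circ)=\dim T-b$. Let $h$ be a general hyperplane tangent to $Z$ at $z$, with contact space $\Lambda\cong\PP^d$. Then $\Lambda\subset Q$, and $Z$ is smooth along $Q$. By generic smoothness of $\phi$, the Hessian $q$ is a nondegenerate $L$-valued form on $N_{\Lambda/Z}$. If $u_1,\dots,u_r$ are coordinates on the image of $Z$ in $T$, then $q^{-1}(du_i,du_{i'})\in H^0(\Lambda,L^{-1})=0$. So $h|_Q$ has corank $d+r$ at $z$.

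Let $\ell\subset\Lambda$ be a line through $z$. It is free in $Q$, so $N_{\ell/Q}=\mathcal O(1)^a\oplus\mathcal O^{a'}$. The self-duality gives $a=d-1+\frac12(\dim Z-d)$, that is, $a-a'=d+r-1$.

Let $V'\subset V$ be the space of sections singular on $Q$ at $z$. Consider the pairs $(h',\ell')$ with $h'\in V'$ and $\ell'\subset Q$ a line through $z$ along which $h'|_Q$ is singular. The lines near $\ell$ form a family of dimension $a$, and each imposes $a'$ equations on $h'$. So the space of pairs has dimension at least $\dim V'+d+r-1$ at $(h,\ell)$. Its fiber over $h$ has dimension at most $d+r-1$, by the corank computation. Hence it dominates $V'$, and a general $h'\in V'$ is singular on $Q$ along a cone of dimension $d+r$.
\end{proof}

\subsection{Two Transverse Directions}
\begin{proposition}\label{codimtwo}
If $d\le b-2$, then $X$ is rich.
\end{proposition}
\begin{proof}
If $b=n$, then $f$ has an isolated singularity of multiplicity at least $4$, and the weights of $U_{12}$ apply. So let $b<n$. Stratify $\{f=0\}$ so that $Z$ is a union of strata. Let $(z,h)\in C(Z)$ be general, with contact space $\Lambda$, and let $s\in V$ be general.

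On a Zariski neighborhood of $\Lambda$ there is a submersion $u=(u_1,\dots,u_b)$ to $\C^b$ with $Z=\{u=0\}$. This is clear if $d=0$, and follows from Lemma \ref{lines} if $d>0$. Consider the affine spaces of sections
$$\mathcal H=h+\textstyle\sum_iu_iV,\qquad\mathcal H_z=\{h'\in\mathcal H:h'\text{ is singular at }z\}.$$
We will deform $h$ through sections $h'$ with the following property.
\begin{itemize}
\item[$(*)$] Near $\Lambda$ and for small $|c|$, the restriction of $h'-cs$ to each singular stratum is transverse to zero, except when $c=0$ at points of $\Lambda$.
\end{itemize}
The section $h$ satisfies $(*)$, by Lemma \ref{contact} and Bertini's theorem. On the strata inside $Z$ our deformation will not change $h$.

\emph{The other strata.} Let $S$ be a singular stratum disjoint from $Z$, so that $z\notin\bar S$. Choose a resolution of $\bar S$, an isomorphism over $S$, with two properties. The ideal $(h,u)$ is locally generated by one element $m$, and $\{ms=0\}$ together with the preimage of $\bar S\setminus S$ is a normal crossing divisor. Call a section $h'$ in this ideal \emph{good} if, for every such $S$, the quotient $\tilde h=h'/m$ is transverse to zero on every stratum of this divisor at the points over $\Lambda$. This is an open condition. Both $\mathcal H$ and $\mathcal H_z$ generate $(h,u)$ away from $z$, so their general members are good by Bertini's theorem. Adding an element of $(u)^2$ does not change $\tilde h$ on $\{m=0\}$, so it preserves goodness.

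Property $(*)$ holds on $S$, uniformly, along any compact path of good sections. To see this, work near a point over $\Lambda$. There $h'/s=\tilde h\cdot\prod x_i^{a_i}\cdot(\text{unit})$, where the $x_i$ define the normal crossing divisor and $a_i\in\Z$. If $\tilde h$ vanishes at the point, it is a further coordinate. Then $h'/s$ has no critical point on $S\setminus\{s=0\}$, and $dh',ds$ are independent on $S\cap\{h'=s=0\}$. If $\tilde h$ is a unit, then either some $a_i\neq0$ and $h'/s$ has no critical point on $S\setminus\{s=0\}$, or $h'/s$ is bounded away from zero.

\emph{The deformation.} Let $h_2\in\mathcal H_z$ be general, and put $v=(u_1,u_2)$. The Hessian of $h_2$ is a general extension of a form of corank $d\le b-2$ on $T_zZ$. So it is nondegenerate on $\{v=0\}$. The Morse lemma with parameters gives coordinates $(v,y)$ at $z$ with
$$h_2/s=\varphi(v)+\textstyle\sum y_i^2,\qquad\varphi\in(v)^2.$$
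The section $h_3=h_2-\varphi(v)s$ is defined near all of $\Lambda$. Choose a good $h_1\in\mathcal H$ close to $h$. Join $h_1$ to $h_2$ by a path of good sections in $\mathcal H$, and then join $h_2$ linearly to $h_3$.

\emph{The boxes.} Let $h'$ satisfy $(*)$. Take a small tube $\Omega$ of generic radius around $\Lambda$, and then a small disc $D$ around $0$. By Lemma \ref{thom}, $(\Omega,\lambda f+h',s,D)$ is a box for large $\lambda$, and stays one when $h'$ is perturbed. The same lemma shows that, as $\lambda\to\infty$, the singular points of its members tend to $\Lambda$ and the corresponding values $c$ tend to $0$. By Lemma \ref{box}(1) and (2), the richness of this box is independent of the choices and constant along our path.

The box of $h_3$ is rich. Indeed, $f$ has multiplicity at least $5$ at $z$, so adding a small general multiple of $(u_1^4+u_2^5)s$ to $\lambda f+h_3$ creates a singularity $W_{12}$ there. Hence the box of $h_1$ is rich. Finally, the box of $h$ deforms to a box for $\lambda f+h_1$, which contains a small box of $h_1$. So the box of $h$ is rich, and Lemma \ref{box}(4) applies.
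\end{proof}

\section{A Moving Multiple Divisor}
This section treats the remaining case.

\begin{theorem}\label{divisor}
If $b=1$ and $d=0$, then $X$ is rich or $\Gamma$ is finite.
\end{theorem}

Restrict $W$ to a general curve in $X'$ and pass to a cover. We get a family of prime divisors $F_\theta$ sweeping out $X$, and sections $f_\theta\in V$ of multiplicity exactly $k\ge7$ along $F_\theta$. Let $F$ be a general member. It has defect zero and even dimension $p=n-1$.

Write $f_\theta=a^ke$ locally, where $a$ is an equation of the total space of the family. Then $\kappa=\partial_\theta a|_F$ is a nonzero section of $\mathcal O_F(F)$. Let $Z_F$ be its divisor. Since $\theta$ is general, each singular point of $F$ extends to an arc of singular points of the nearby $F_\theta$. Differentiating $a=0$ along this arc gives $\operatorname{Sing}F\subset Z_F$. The linear form $e_0=\frac1{k!}\partial_\theta^kf_\theta$ restricts to $\kappa^ke$ on $F$. Hence, as effective Cartier divisors on $F$,
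\begin{equation}\label{seven}
7Z_F\le\operatorname{div}(e_0).
\end{equation}

We view $F$ in its linear span. Let $\pi:C\to F_{reg}$ be the part of $C(F)$ over the smooth locus; it is a projective bundle. Let $R\subset C$ be the divisor where the Hessian is degenerate, that is, where $\phi$ ramifies.

Let $R'$ be a component of $R$ and $(x,h)$ a general point of it. The points that are not isolated in their $\phi$-fiber form a proper closed subset of $C$. So the fibers of $\phi$ and of $\phi|_{R'}$ agree near $(x,h)$. We call the closure $\Sigma'\subset F$ of the component of this fiber through $x$ the \emph{general fiber} of $R'$. It is a component of the singular locus of $h|_F$. The image of $R'$ has codimension $\dim\Sigma'+2$. So by Lemma \ref{contact}, $\Sigma'$ is a hypersurface in the contact space $\Lambda'$ of that image.

\subsection*{Step 1. Two Sources of Rich Boxes}
\begin{lemma}\label{sources}
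Suppose that $\Sigma'$ is a point, or a curve of degree at least $3$ not contained in $\{e_0=0\}$. Then $X$ is rich.
\end{lemma}
\begin{proof}
Let $t$ be a local equation of $F$, and trivialize $L$ by some $s\in V$. Rescaling $t$ shows that $\lambda t^ke|_F+h'|_F$ is a limit function, for every $h'\in V$ and every $\lambda$.

Suppose first that $\Sigma'$ is a curve. Away from finitely many points, the singular locus of $G=t^ke|_F+h|_F$ near $\Sigma'\times\{0\}$ is this curve and is a single Whitney stratum. Deleting finitely many more points, we also have \'etale coordinates $(w,y,t)$ on $X$ along $\Sigma'$ in which $\Sigma'=\{y=t=0\}$. Lemma \ref{planecurve} provides a disc avoiding the deleted points, on which a ratio $h_1/s$ of linear forms is a triple cover of a disc. Now apply Corollary \ref{curvebox}.

Suppose next that $\Sigma'=\{x\}$, so that $h|_F$ has an isolated degenerate singularity. If $e(x)\neq0$, then $t^ke|_F+h|_F$ has an isolated singularity. Give weight $\frac17$ to $t$, weight $\frac13$ to a direction in $\ker q$, and weight $\frac12$ to the rest. This shows that its Milnor ball is a rich box.

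If $e(x)=0$, then $R'=\pi^{-1}(F')$ for a component $F'$ of $\{e=0\}$. As $\phi|_{R'}$ is immersive at $(x,h)$, we have $T_xF=\ker q\oplus T_xF'$. So there are coordinates $(w,y)$ on $F$ with
$$F'=\{w=0\},\qquad e=w^m\cdot(\text{unit}),\qquad h=w^r+\textstyle\sum y_i^2,\quad r\ge3.$$
Choose $h_1\in V$ equal to $w$ to first order. Rescale $w,y,t$ with weights $2$, $r$ and a very large weight. Using $f_\theta$, $h$ and $h_1$, we see that
$$\lambda\big(t^kw^m+\textstyle\sum y_i^2\big)+w^r+w$$
is a limit function for every $\lambda\neq0$. The polynomial $w^r+w$ has $r-1\ge2$ distinct nonzero critical values. Join them to a base point by disjoint paths avoiding $0$. The corresponding transpositions generate a transitive group, so two of them share exactly one letter. Over a thin neighborhood of those two paths lies a three-sheeted disc that avoids $w=0$. Apply Corollary \ref{curvebox} again.
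\end{proof}

\emph{For the rest of the proof we assume that $X$ is not rich.} Then every general fiber has positive dimension, and $\phi(R)$ has codimension at least $3$.

\subsection*{Step 2. The Case $Z_F=0$}
Here $F$ is smooth and $\mathcal O_F(F)$ is trivial. So distinct members of the family are disjoint, and they are the fibers of a fibration over a curve. By Proposition \ref{finite}, it is enough to show that the hyperplane sections of $F$ have no rational vanishing homology. We use a variant of an argument in \cite{Sch}.

The preimage $\mathcal C\subset C$ of a general plane is a smooth connected projective curve disjoint from $R$. Let $\mathbb O_F^{sm}$ be the space of smooth hyperplane sections of $F$. Consider the pairs $((x,h),h')\in\mathcal C\times\mathbb O_F^{sm}$ with $h'$ close to $h$. On this set, the vanishing cycle of the node $x$ is a flat class defined up to sign. The image of $\mathcal C\times\mathbb O_F^{sm}$ in the square of the dual projective space has dimension greater than that of the diagonal. So, by Deligne's connectedness theorem \cite[Th\'eor\`eme 1]{De2}, the fundamental group of this set surjects onto $\pi_1(\mathbb O_F^{sm})$. Hence all vanishing cycles agree up to sign. The rational vanishing homology has a nondegenerate alternating form, so it is zero.

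\emph{From now on assume $Z_F\neq0$.} By \eqref{seven} and Lemma \ref{cartier}, $F$ has codimension at least two in its span. So the fibers of $\pi$ have positive dimension.

\subsection*{Step 3. Lines and Conics}
\begin{lemma}\label{conic}
Suppose that a general fiber $\Sigma'$ is a line or a conic contained in $F_{reg}$. Then it is a connected component of $\phi^{-1}(h)$. If it is a conic, then $\deg N_{\Sigma'/F}=p-1$.
\end{lemma}
\begin{proof}
Take a general three-dimensional system $h+a_0k_0+a_1k_1+a_2k_2$ of hyperplanes. It is transverse to $\phi$ and to $\phi(R')$. Its preimage $S\subset C$ is a smooth surface containing $\Sigma'$, and $(k_0:k_1:k_2)$ embeds $\Sigma'$ in $\PP^2$. By \eqref{tangent}, $\sum k_i\,da_i=0$ on $S$. So $J=da_1\wedge da_2/k_0$ is a section of $K_S\otimes L^{-1}$ near $\Sigma'$, and its zero set is $R\cap S$. Near $\Sigma'$ this set lies in $\phi^{-1}(h)$, because $\phi(R)$ has codimension at least $3$.

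The corank of $q$ along $\Sigma'$ is $1$ or $2$. Where it is $1$, the fiber $\phi^{-1}(h)$ is locally $\Sigma'$. At a point of corank $2$ we have $TS=\ker q$, and transversality together with \eqref{tangent} shows that $S\to\PP^2$ is a local isomorphism. This cannot happen along all of $\Sigma'$, since a contracted curve does not have positive self-intersection. So the points $y_i$ of corank $2$ are finite in number.

Near $y_i$, assume $k_0\neq0$, use the coordinates $u=k_1/k_0$ and $v=k_2/k_0$, and put $\Psi=a_0+a_1u+a_2v$. Then $d\Psi=a_1du+a_2dv$. So $\phi^{-1}(h)$ is the singular locus of $\Psi$, and $J$ is its Hessian determinant. We have $\Psi=\gamma^2\Psi_1$, where $\gamma$ defines $\Sigma'$ and $\Psi_1|_{\Sigma'}$ vanishes at $y_i$ to a finite order $\nu_i\ge1$.

Let $m\ge2$ be the multiplicity in $\Psi$ of a branch of $\phi^{-1}(h)$ at $y_i$. If the branch is not a line, $J$ vanishes on it to order $2m-3$. If it is the line $v=0$, write $\Psi=v^mg(u)+O(v^{m+1})$, where $g$ has order $\nu\ge1$. Then
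\begin{equation}\label{hess}
J=m\,v^{2m-2}\big((m-1)gg''-mg'^2\big)+O(v^{2m-1}),
\end{equation}
and the bracket has order exactly $2\nu-2$. In both cases $J$ vanishes on the branch to order less than $2m$. Let $J'$ be $\operatorname{div}J$ with the component $\Sigma'$ removed.

If $\Sigma'$ is a conic, then $J\equiv\gamma\Psi_1^2\cdot(\text{unit})$ modulo $\gamma^2$, so $(J'\cdot\Sigma')_{y_i}=2\nu_i$. But the bound on the branches gives $(J'\cdot\Sigma')_{y_i}<2\nu_i$. So there are no points $y_i$. Thus $q$ identifies $N_{\Sigma'/F}$ with $N_{\Sigma'/F}^\vee\otimes L$, and both claims follow.

Let $\Sigma'$ be the line $v=0$, and suppose that some $y_i$ exists. Then $da_0=da_1=0$ along $\Sigma'$. The section $da_2$ of the conormal bundle vanishes only at the $y_i$, to order $\nu_i$. So $\Sigma'^2=-\sum\nu_i$. By \eqref{hess} and adjunction,
$$-2=3\Sigma'^2+1+\textstyle\sum(2\nu_i-2),\qquad\text{that is,}\qquad\sum(\nu_i+2)=3.$$
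So there is a single point $y_1$, and $\nu_1=1$. A second branch of the fiber through it would force $\nu_1\ge2$.
\end{proof}

\subsection*{Step 4. Contracting the General Fibers}
Let $\psi:X^\circ\to T$ be the quotient by the following families:
\begin{itemize}
\item the lines $\ell\subset X$ with $F\cdot\ell=0$;
\item the irreducible subvarieties of $X$ of dimension at least two that are hypersurfaces in a linear space and on which $c_1(F)$ vanishes rationally, together with their limits.
\end{itemize}
In the second family we bound the degree by a number exceeding the degrees of all general fibers for general $\theta$.

By Lemma \ref{limits}, $F$ is numerically trivial on every member. So a chain that starts in $F\setminus Z_F$ stays in $F\setminus Z_F$. The fiber $Q$ through a general point of $F$ therefore lies in $F\setminus Z_F$. Near $Q$, the variety $F$ is the preimage of a smooth divisor in $T$. As $Z_F\neq0$, we have $\dim T\ge2$.

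Call a subvariety \emph{vertical} if it lies in a fiber of $\psi$. Let $A\subset X$ be the closure of the preimage of a general hyperplane section of $T$.

\begin{lemma}\label{vertical}
If a general fiber $\Sigma'$ meets $X^\circ\setminus\{e_0=0\}$, then it is vertical.
\end{lemma}
\begin{proof}
By Lemma \ref{sources}, $\Sigma'$ is a line, a conic, or has dimension at least two. It misses $Z_F$, by \eqref{seven} and Lemma \ref{cartier}. So it belongs to one of our families, unless it is a conic.

Let $\Sigma'$ be a conic and $y$ a general point of it. By Lemma \ref{conic}, it moves in a complete irreducible family of conics in $F$ through $y$, of dimension at least $p-1$. Suppose that all members are smooth. By Mori's bend-and-break \cite[II.5]{Ko}, only finitely many pass through any second point, so they cover $F$. They all miss $Z_F$, which is impossible.

So some member is $\ell_1+\ell_2$ with $y\in\ell_1$. By \eqref{seven} we have $F\cdot\ell_1=0$, and hence $F\cdot\ell_2=0$. This member is vertical. So $A\cdot\Sigma'=0$, and $\Sigma'$ is vertical.
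\end{proof}

\begin{lemma}\label{allvertical}
Let $(x,h)$ be a general point of a component of $R$ that dominates $F$, and let $Q$ be the fiber of $\psi$ through $x$. Then every component $R'$ of $R$ that meets $Q\times\{h\}$ has vertical general fiber.
\end{lemma}
\begin{proof}
Let $\Sigma\subset\Lambda$ be the general fiber through $x$ and its contact space. Then $\Sigma\subset Q$ by Lemma \ref{vertical}. So $A$ misses the hypersurface $\Sigma$ of $\Lambda$, and $A\cap\Lambda$ is finite. As $A$ is a Cartier divisor on $X$, we conclude:
\begin{equation}\label{small}
\text{an irreducible subvariety of $X\cap\Lambda$ that meets $A$ has dimension at most one.}
\end{equation}

Suppose that the general fiber $\Sigma'\subset\Lambda'$ of $R'$ is not vertical. By Lemma \ref{vertical}, $R'=\pi^{-1}(F')$ for a component $F'$ of $\{e_0=0\}$. Through each point $(y,h)\in R'$ passes a limit $\Sigma'_0$ of general fibers. It is connected and contained in $\phi^{-1}(h)$, which lies in $\Lambda$ by Lemma \ref{contact}. It meets $A$ because $\Sigma'$ does. By \eqref{small}, $\Sigma'$ is a curve. Since $\Sigma'_0$ meets the hypersurface $\Sigma$ and is not contained in it, Lemma \ref{conic} gives $\dim\Sigma\ge2$. Also $F'$ meets $\Sigma$. By Lemma \ref{cartier}, $F'$ has multiplicity one in $\operatorname{div}(e_0)$.

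If $\Sigma'$ is a line, the limit lines through the infinitely many points of $F'\cap\Sigma$ sweep out a surface in $X\cap\Lambda$ that meets $A$. This contradicts \eqref{small}.

So $\Sigma'$ spans the plane $\Lambda'$. Let $B'=\overline{\phi(R')}$. The limits of $\Lambda'$ over $h$ lie in $\Lambda$, by Lemma \ref{contact} applied to the dual variety of $B'$. Hence $\Lambda'\not\subset X$, by \eqref{small}. On the other hand $e_0$ vanishes on $\Lambda'$, so $e_0$ lies in the general tangent space of $B'$. Thus $B'$ is a cone with vertex $e_0$, and $\Lambda'$ is constant along a general ruling $h'+ce_0$. Since $X\cap\Lambda'$ contains only finitely many curves, $\Sigma'$ is also constant along the ruling. So $e_0|_F$ is singular along $\Sigma'$, and hence along $F'$. This contradicts multiplicity one.
\end{proof}

\subsection*{Step 5. The Defect of the Fibers}
Put $r=\dim T-1\ge1$. Let $u=(u_1,\dots,u_r)$ be rational functions that give local coordinates on $\psi(F\cap X^\circ)$. We regard them as functions on a Zariski neighborhood $F^\circ\subset F_{reg}$ of $Q$ that is a union of fibers. Fix a general $s\in V$.

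Let $(x,h)\in C\setminus R$, with $x\in F^\circ$ and $s(x)\neq0$. For small $\eta\in\C^r$, the function $h/s+\eta\cdot u$ has a unique critical point $x(\eta)$ near $x$, and $\eta\mapsto x(\eta)$ is an embedding. Expand
$$u(x(\eta))=u(x)+\sum_{|\alpha|\ge1}c_\alpha(x,h)\,\eta^\alpha.$$
The entries of $c_\alpha$ are rational sections of $\phi^*\mathcal O(-|\alpha|)$. We show that they vanish.

First, they are regular on $\pi^{-1}(F^\circ)\setminus R$, even where $s(x)=0$. Take local coordinates centered at $x$ and write them as $s(x)\xi$. Then $\big(h/s+\eta\cdot(u-u(x))\big)/s(x)$ is holomorphic in $(x,h,\xi,\eta)$ near $\xi=0$, including at $s(x)=0$. For $\eta=0$ it has a nondegenerate critical point at $\xi=0$. So the implicit function theorem applies there too.

Second, they have no pole along a component of $R$ that dominates $F$. Consider the Stein factorization of the proper, generically finite map $(\phi,\psi\circ\pi)$ on $\pi^{-1}(F^\circ)$. It is a normal variety, to which $\phi^*\mathcal O(1)$ descends. By Lemma \ref{allvertical}, near the image of a general point of such a component, the image of $R$ has codimension at least two. So $c_\alpha$ extends.

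Therefore $c_\alpha$ restricts to a regular section of a negative bundle on the general fiber of $\pi$, a projective space of positive dimension. Hence $c_\alpha=0$, and the points $x(\eta)$ all lie in one fiber of $\psi$.

Now fix a general $(x,h)\in C$, with $x\in Q$. Let $h'$ be any linear form close to $h$ such that $h'|_Q$ is singular at $x$. The function $h'/s$ has a nondegenerate critical point $x'\in F$ near $x$, with some value $c$. Apply the above to $(x',h'-cs)$. Since $d(h'/s)$ at $x$ is a small combination of the $du_i$, the $r$-dimensional manifold $\{x'(\eta)\}$ passes through $x$. So it lies in $Q$, and $h'|_Q$ is singular along it. Thus $Q$ has defect at least $r=\dim T-1\ge1$. By Proposition \ref{finite}, $\Gamma$ is finite. This proves Theorem \ref{divisor}.\qed

\subsection*{Proof of Theorem \ref{main} and Corollary \ref{maincor}}
Take $Z$ as after Lemma \ref{gap}, of codimension $b$ and defect $d$. If $d\le b-2$, then $X$ is rich by Proposition \ref{codimtwo}. If $d\ge b-1$ and $d>0$, then $\Gamma$ is finite by Lemma \ref{lines} and Proposition \ref{finite}. The only other case is $b=1$, $d=0$, which is Theorem \ref{divisor}. So $X$ is rich or $\Gamma$ is finite. Proposition \ref{richmain} now gives the theorem, and Lemma \ref{tubes} gives the corollary.\qed

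\appendix
\section{Three Lemmas on Singular Hypersurfaces}
\begin{lemma}\label{cartier}
Let $\Sigma\subset\PP^{m+1}$ be an integral hypersurface with $m\ge2$. Let $A$ be an effective Cartier divisor on $\Sigma$ such that $2A$ is contained in a hyperplane section. Then $A=0$.
\end{lemma}
\begin{proof}
Cutting with general hyperplanes, we may assume $m=2$. Let $\nu=\deg\Sigma$. The case $\nu=1$ is clear. A Cartier divisor $A$ of degree $a$ inside a plane section has no embedded points, so it is a plane curve. Adjunction gives $A^2=a(a-3)-(\nu-4)a=a(a-\nu+1)$. The same formula for $2A$ reads $4A^2=2a(2a-\nu+1)$. Comparing the two gives $a(\nu-1)=0$.
\end{proof}

\begin{lemma}\label{limits}
Let $\Sigma_\theta\subset\Lambda_\theta\cong\PP^{m+1}$, $m\ge2$, be a family of hypersurfaces over a smooth connected curve, with supports in $X$. If a class in $H^2(X,\Q)$ vanishes on the general member, then it vanishes on every member.
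\end{lemma}
\begin{proof}
Let $\sigma$ and $\rho$ be the projections to the curve from the families $\Sigma_\theta$ and $\Lambda_\theta\setminus\Sigma_\theta$. There is an exact sequence $0\to\Q\to R^2\sigma_*\Q\to R^3\rho_!\Q$. The map $\rho$ is smooth and affine, so $R\rho_!\Q[m+2]$ lies in perverse degrees $\ge0$ by Artin vanishing \cite[4.1.2]{BBD}. Hence $R^i\rho_!\Q$ has no nonzero section with finite support for $i\le m+1$. The same is then true of $R^2\sigma_*\Q$.
\end{proof}

\begin{lemma}\label{planecurve}
Let $\Sigma\subset\PP^2$ be an integral curve of degree at least $3$, and let $\Sigma^\circ$ be a nonempty Zariski open subset of its smooth locus. Then some ratio of linear forms maps some disc in $\Sigma^\circ$ onto a disc in $\C$ as a triple branched cover.
\end{lemma}
\begin{proof}
By the Pl\"ucker formulas, there is a branch on which three linear forms vanish to orders $0<\alpha<\beta$ with $\beta\ge3$. After rescaling a local parameter $w$, suitable ratios of linear forms converge on compact subsets of $\C^*$ to $g=(1+w^\beta)/w^\alpha$.

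Consider the arc $w=re^{i\vartheta}$ given by $|\vartheta|\le\pi/\beta$ and $r^\beta=\sin\alpha\vartheta/\sin(\beta-\alpha)\vartheta$. On it, $g=r^{-\alpha}\sin\beta\vartheta/\sin(\beta-\alpha)\vartheta$. So the arc joins the two simple zeros $e^{\pm i\pi/\beta}$, and it folds onto a segment $[0,c]$ at one simple critical point. Its rotation by $\zeta=e^{2\pi i/\beta}$ folds onto $[0,\zeta^{-\alpha}c]$. The two segments meet only at $0$, and the two arcs share exactly one endpoint because $\beta\ge3$.

This configuration persists for a nearby ratio $g'$ of linear forms. Choose $g'$ with a general center of projection. Then each of its fibers on the normalization contains at most one point of $\Sigma^\circ$ where $g'$ ramifies, and such a fiber lies entirely in $\Sigma^\circ$. Move the path formed by the two segments, keeping its ends, so that it avoids all other critical values and the image of $\Sigma\setminus\Sigma^\circ$. Over a thin neighborhood of this path, the component containing the two arcs has three sheets and two simple branch points. It is the required disc.
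\end{proof}

\end{document}
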